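\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem*{main*}{Theorem}
\newtheorem*{mcorol*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathscr O}
\newcommand{\sH}{\mathscr H}
\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\bW}{\mathbf W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
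\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Hilbert scheme and relations among invariants]
{On the Hilbert scheme of varieties\\ defined by relations among invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study subschemes of projective space obtained by substituting forms into
the relations among the invariants of a reductive group. For a wide class of
representations, we prove that they fill smooth open subsets of the Hilbert
scheme, and that each subscheme determines the relations and the forms up to
equivalence. This covers Pfaffians, minors and symmetric minors of every
order, and Pl\"ucker relations.
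\end{abstract}

\maketitle

\section{Introduction}

Many projective varieties of high codimension are built from a fixed system
of equations, by replacing each variable with a homogeneous polynomial. The
fixed system may consist of the minors of a matrix, the Pfaffians of a
skew-symmetric matrix, or the equations of a Grassmannian, see for instance
\cite{BV,CR}. Two questions come with any such construction. Is every small
deformation of the variety obtained in the same way? Can the system and the
polynomials be recovered from the variety?

In codimension $2$, and for Gorenstein schemes of codimension $3$, the
answers follow from structure theorems for free resolutions \cite{El,BE}.
Faenzi and Fania \cite{FF} treated the maximal minors of a general matrix in
any codimension. For varieties of dimension at least $2$ they answered the
first question, and also the second when all entries have positive degree;
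see also \cite{Kl}. Their argument rests on the cokernel of the matrix, which
has rank one on the variety. For smaller minors, the first question is studied
by Kleppe and Mir\'o-Roig in \cite{KM}, under assumptions on depth and degrees.

All the systems just mentioned are the relations among the invariants of a
classical group. Our aim is to answer both questions in the setting of an
arbitrary reductive group, for arbitrary degrees, and with explicit conditions
on codimension in place of genericity.

\medskip

We work over an algebraically closed field $\kk$ of characteristic $0$. Let
$U$ be a representation of a reductive group $H$ with Lie algebra $\fh$, and
let $\pi:U\to Y=U\git H$ be the quotient. Write $Y^\circ\subset Y$ for the open
set of closed orbits with trivial stabilizer. For a representation $E$, let
$M(E)=(\kk[U]\otimes E)^H$ be the module of covariants. We call $U$
\emph{deep} if $U^H=0$ and:
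\begin{enumerate}[(a)]
\item $U\setminus\pi^{-1}(Y^\circ)$ has codimension at least $2$ in $U$, and
$Y\setminus Y^\circ$ has codimension at least $3$ in $Y$;
\item $M(U)$ and $M(\fh)$ are Cohen--Macaulay.
\end{enumerate}
This is the usual situation. Every nontrivial reductive group has infinitely
many deep representations. For a connected simple group, all but finitely many
faithful representations with $U^H=0$ are deep (Proposition \ref{many}).

Embed $Y$ in a vector space $V$ by generating invariants $y_1,\ldots,y_N$
vanishing at $0$, and let $c$ be its codimension. Give the $y_i$ integer
degrees $w_i$, of any sign, for which the ideal of $Y$ is homogeneous. With
$R=\kk[x_0,\ldots,x_n]$, put
\[
\bW=R_{w_1}\oplus\cdots\oplus R_{w_N}.
\]
An element $f\in\bW$ is a map $\A^{n+1}\to V$. We let $X_f\subset\p^n$ be the
subscheme defined by $f^{-1}(Y)$, and $Z_f\subset X_f$ the locus defined by
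$f^{-1}(\Sing Y)$.

Say that $f$ is \emph{regular} if $X_f$ has codimension $c$ and satisfies the
lower bounds in the appropriate row of the following table.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{6.9cm}|c|c}
& $Y$ & $\dim X_f$ & $\codim(Z_f,X_f)$\\ \hline
(Q) & $U\git H$, for any deep $U$ & 3 & 4\\ \hline
(A) & skew-symmetric $m\times m$ matrices of rank $\le r$, with $r$ even and
$2\le r\le m-3$ & 1 & 2\\
(P) & decomposable vectors in $\wedge^r\kk^m$, with $2\le r\le m-2$ and
$m\ge5$ & 1 & 2\\
(M) & $b\times a$ matrices of rank $\le r$, with $1\le r<b<a$ & 2 & 3\\
(M$'$) & the same, with $a=b$ and $1\le r\le a-2$ & 3 & 4\\
(S) & symmetric $m\times m$ matrices of rank $\le r$, with $1\le r\le m-2$,
and $m-r$ odd or $r=1$ & 2 & 3\\
(S$'$) & the same, with $m-r$ even and $2\le r\le m-2$ & 3 & 3
\end{tabular}
\end{center}

In case (S$'$) we also require that the locus where $f$ has rank at most $r-2$
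have codimension at least $4$ in $X_f$. The last six rows are the
\emph{classical} cases. There the degrees have the usual form:
$\alpha_j-\beta_i$ for matrices without symmetry, $\alpha_i+\alpha_j$ for
symmetric and skew-symmetric ones, and $\alpha_{i_1}+\cdots+\alpha_{i_r}$ in
case (P). Here the $\alpha_i$ are rational numbers with integral differences,
and so are the $\beta_i$.

On the set $\bW^\circ\subset\bW$ of regular elements we consider the map
\[
F:\bW^\circ\longrightarrow\Hilb(\p^n),\qquad f\longmapsto[X_f].
\]

\begin{main*}
Let $Y\subset V$ be as in the table, and let $f$ be regular.
\begin{enumerate}[i)]
\item \label{i} The Hilbert scheme is smooth at $[X_f]$, and $F$ is a smooth
morphism. Thus $\sH=F(\bW^\circ)$ is a smooth, irreducible, unirational open
subset of $\Hilb(\p^n)$.
\item \label{ii} Let $Y'\subset V'$ be taken from any row of the table, with
any degrees, and let $f'$ be regular for $Y'$. Assume $X_f=X_{f'}$, $f(0)=0$
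and $f'(0)=0$. Then there is a homogeneous isomorphism
$(x,y')\mapsto(x,\sigma(x,y'))$ between the completions of $\A^{n+1}\times V'$
and $\A^{n+1}\times V$ at the origin, which takes $\A^{n+1}\times Y'$ onto
$\A^{n+1}\times Y$ and satisfies
\[
f(x)=\sigma(x,f'(x)).
\]
\item \label{iii} If moreover $f$ and $f'$ are both matrices, then they have
the same size, the same symmetry and the same $r$. There are invertible
homogeneous matrices $P,Q$ over $R$ such that, after possibly transposing $f'$
in case {\rm(M$'$)},
\[
f\equiv Pf'Q \pmod{I_{X_f}}.
\]
In the symmetric and skew-symmetric cases, $Q={}^tP$.
\end{enumerate}
\end{main*}

The condition $f(0)=0$ says that no entry is a nonzero constant. If all degrees
are positive, then $\sigma$ is polynomial. The congruence in \eqref{iii} is an
equality whenever the entries have smaller degree than the equations of $X_f$.

The dimension of $\sH$ is given by \eqref{series} below for all positive
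degrees. For equal degrees the outcome is as follows.

\begin{mcorol*}
In the classical cases, assume that all $w_i$ equal $d\ge1$, and that $n-c$
satisfies the bound on $\dim X_f$ in the table. Then a general $f$ is regular,
the fibres of $F$ are the orbits of the stabilizer of $Y$ in $\GL(V)$, and
\[
\dim\sH=\dim V\cdot\binom{n+d}{n}-
\begin{cases}
a^2+b^2-1&\text{in cases {\rm(M)}, {\rm(M$'$)}},\\
m^2&\text{in the other cases.}
\end{cases}
\]
\end{mcorol*}

For instance, general curves cut out by Pfaffians of any order, in codimension
at least $3$, form a dense subset of a component of the Hilbert scheme, and each
of them determines its matrix. Special cases are the curves of codimension $3$
\cite{BE} and Mukai's canonical curves of genus $8$ \cite{Mu}. Maximal minors
are the case $r=b-1$ of row (M). In characteristic $0$ we thus recover the
dominance and birationality statements of \cite{FF}.

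Our method has several sources. The use of depth to control deformations goes
back to Schlessinger's work on quotients by finite groups \cite{Schl}. Local
results of this kind for determinantal and Grassmannian cones are in
\cite{Sv} and \cite[\S15]{BV}, and for Pfaffians in \cite{HKl}. In particular
the depth estimate for matrices without symmetry is known, and we claim no
priority for part \eqref{i} in that case. The principle that a singularity
determines a rigid singularity of which it is a section, up to smooth factors,
is due to Herzog \cite{He}; see also \cite{Bu}. The contribution of this paper
is the treatment of general reductive quotients through modules of covariants,
the bounds in the remaining classical cases, and the recovery of the matrix for
all ranks and symmetries.

We do not describe the boundary of $\sH$, nor the Hilbert scheme below the
bounds of the table. The conclusions can fail there, see Example \ref{sharp}.

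\subsection{Structure of the paper}
Section \ref{basic} sets up the map $F$ and produces deep representations.
Section \ref{normal} computes the sections of the normal sheaf of $X_f$.
Section \ref{fibres} studies the fibres of $F$ and ends with the proof of the
theorem.

\subsection{Notations and conventions}
We put $S=\kk[V]$ and $B=\kk[Y]=S/I_Y$. The ideal of $R$ generated by
$f^*(I_Y)$ is $I_f$, and $\sN$ is the normal sheaf of $X_f$ in $\p^n$. We write
$T_Y$ for the module of derivations of $B$. We identify $V\otimes S$ with the
module of vector fields on $V$, so that $\bW=(V\otimes R)_0$. The empty set has
infinite codimension. Reductive groups need not be connected.

The \emph{acyclicity lemma} is the following statement of Peskine and Szpiro.
Over a noetherian local ring of depth at least $\ell$, let
$0\to P_\ell\to\cdots\to P_0$ be a complex of finite free modules whose homology
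in positive degrees has finite length. Then this homology is zero. We use the
fundamental theorems of classical invariant theory as in \cite{DP}, and Bott's
theorem as in \cite[Chapter 4]{We}.

\section{Basic constructions}\label{basic}

\subsection{The map \textit{F}}
By a \emph{format} we mean a $\mathbb Z$-graded vector space $V$ together with a
normal Cohen--Macaulay subvariety $Y\subset V$ of codimension $c\ge1$, which
contains $0$ and has homogeneous ideal. The quotients $U\git H$ are normal, and
Cohen--Macaulay by the theorem of Hochster and Roberts. We call a format
\emph{essential} if every vector field on $V$ tangent to $Y$ vanishes at $0$.

The central object is the module
\[
J=\coker(T_Y\to V\otimes B)\ \subset\ \Hom_S(I_Y,B).
\]
Over the smooth locus of $Y$, it is the normal bundle. Consider the closed,
$\Gm$-stable sets
\[
Y_0=\Sing Y,\qquad Y_j=\{y\in Y\mid \pd_{S_y}J_y\ge c+j\}\subset Y_0
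\quad(j\ge1).
\]
We call $f\in\bW$ \emph{admissible} if $\dim X_f=n-c\ge1$ and
\begin{equation}\label{adm}
\codim(f^{-1}(Y_j),\A^{n+1})\ge c+j+2\qquad\text{for all }j\ge0.
\end{equation}
We will see that regular maps are admissible.

\begin{lem}\label{flat}
Let $\Lambda$ be a finitely generated $\kk$-algebra and
$\Phi:S\to R\otimes\Lambda$ a homomorphism. Assume that, for each specialization
$f$ of $\Phi$ at a closed point, $f^{-1}(Y)$ has codimension at least $c$.
Then, for each such $f$, we have $\Tor_i^S(B,R)=0$ for $i>0$, and $R/I_f$ is
zero or Cohen--Macaulay of codimension $c$. Moreover
$B\otimes_S(R\otimes\Lambda)$ is flat over $\Lambda$.
\end{lem}

\begin{proof}
Take a projective resolution of $B$ over $S$ of length $c$. Its pull-back by
$f$ is exact away from $f^{-1}(Y)$, so it is acyclic by the acyclicity lemma.
This gives the first two assertions. Its pull-back by $\Phi$ is then a finite
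complex of $\Lambda$-flat modules which is acyclic on all closed fibres. The
cokernel is flat by the local criterion.
\end{proof}

The inequality $\dim X_f\le n-c$ defines an open subset of $\bW$. By the lemma,
the $X_f$ form a flat family over it, so their Hilbert polynomial is constant.
The other conditions for regularity are open as well. Hence $\bW^\circ$ is open
and $F$ is a morphism. If $f$ is regular or admissible, then $I_f$ is the
saturated ideal of $X_f$, and $X_f$ is arithmetically Cohen--Macaulay.

\begin{lem}\label{exist}
Assume that all $w_i$ are positive and $n>c$. For general $f$, the scheme $X_f$
has codimension $c$. The preimage in $X_f$ of a given closed $\Gm$-stable subset
of $Y$ of codimension $e$ has codimension at least $e$.
\end{lem}

\begin{proof}
The evaluation map $(\A^{n+1}\setminus0)\times\bW\to V$ is smooth, which gives
the lower bounds on codimension. Since $f(0)=0\in Y$, the cone $f^{-1}(Y)$ has
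codimension at most $c$, so $X_f$ is not empty.
\end{proof}

\subsection{Modules of covariants}
Let $\gamma_1,\ldots,\gamma_p$ be the weights of $U$, repeated according to
multiplicity, and let $2\rho$ be the sum of the positive roots. Put
\[
\Sigma=\Big\{\sum t_i\gamma_i\ \Big|\ 0<t_i<1\Big\}.
\]
We need the following consequence of a theorem of Van den Bergh \cite{VdB}, see
also \cite[Theorem 4.4.3]{SV}. Requiring both signs makes the statement
independent of conventions on duals.

\begin{thm}[Van den Bergh]\label{vdb}
Let $H$ be connected and reductive, and assume that $U$ has a closed orbit with
finite stabilizer. Let $E$ be irreducible of highest weight $\chi$. If
$\chi+2\rho$ and $-(\chi+2\rho)$ lie in $\Sigma$, then $M(E)$ is
Cohen--Macaulay.
\end{thm}

For disconnected $H$ it suffices to apply this to the identity component $H^0$.
Indeed $\kk[U]^{H^0}$ is finite over $B$, and $M(E)$ is a direct summand of the
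module of $H^0$-covariants. Modules of covariants are torsion-free, so the
Cohen--Macaulay ones are maximal Cohen--Macaulay.

\begin{prop}\label{many}
The representation $U$ is deep, and $Y\setminus Y^\circ$ has codimension at
least $4$, in the following cases:
\begin{enumerate}[1)]
\item $H\subset\SL(U_0)$ is a nontrivial reductive group, $U_0^H=0$, and
$U=U_0^{\oplus l}$ with $l\gg0$;
\item $H$ is connected and simple, $U$ is faithful, $U^H=0$, and $U$ lies outside
a finite list depending on $H$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $U\setminus\pi^{-1}(Y^\circ)$ has codimension at least $4$.
This will suffice for the assertions on codimension. Indeed, by prime avoidance,
the ideal of $Y\setminus Y^\circ$ then contains four elements forming a regular
sequence on $\kk[U]$, hence on its direct summand $B$.

In case 1), let $U_1=\End(U_0)$, a sum of copies of $U_0$. The identity has
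closed orbit and trivial stabilizer. So there is a nonzero invariant $h$ on
$U_1$ such that all points with $h\ne0$ have these two properties. A point of
$U$ has them as soon as one of its projections to $U_1$ does. If $U$ contains
$U_1^{\oplus4}$, the complement of $\pi^{-1}(Y^\circ)$ thus lies in the common
zero locus of four copies of $h$, written in disjoint sets of variables.

In case 2) we use \cite[Corollary 11.6]{Schw}. Outside a finite list, the
principal isotropy group $\Gamma$ is finite, and the complement of the principal
stratum has codimension at least $4$ in $U$. This stratum maps equivariantly to
the affine variety $H/N_H(\Gamma)$, and the map extends to $U$. The image of $0$
is a fixed point, so $\Gamma$ is normal. Hence it acts trivially on $U$, and
$\Gamma=1$.

Next we check (b) by Theorem \ref{vdb}. In both cases the weights span and add
up to zero, so $\Sigma$ is an open convex neighbourhood of $0$. In case 1) it is
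dilated by the factor $l$, while the relevant weights $\chi$ stay fixed, and we
are done.

In case 2), fix a Euclidean norm invariant under the Weyl group. This group acts
irreducibly, so averaging over it gives a constant $\epsilon>0$, depending only
on $H$, such that for every real coweight $\nu$
\[
\sup_{\Sigma}\nu=\tfrac12\sum_i|\langle\nu,\gamma_i\rangle|
\ \ge\ \epsilon\,|\nu|\sum_i|\gamma_i|.
\]
Thus $\Sigma$ contains the open ball of radius $\epsilon\sum|\gamma_i|$. Let
$\chi$ be a highest weight of $U$ of maximal norm. Some root string through
$\chi$ has length at least a fixed positive multiple of $|\chi|$. Therefore
$\sum|\gamma_i|$ is at least a fixed positive multiple of $|\chi|^2$. It is also
at least a fixed positive multiple of the number of irreducible summands of $U$.
So $\sum|\gamma_i|/(1+|\chi|)$ exceeds any given bound for all but finitely many
$U$. The ball then contains all the weights required by Theorem \ref{vdb}.
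\end{proof}

\subsection{The classical cases as quotients}
Let $E$ be a vector space of dimension $r$. In cases (M), (M$'$) take $H=\GL(E)$
and $U=E^a\oplus(E^*)^b$, with points $(u_1,\ldots,u_a,v_1,\ldots,v_b)$. In the
other cases take $U=E^m$, with points $(u_1,\ldots,u_m)$. The group is
$\mathrm{Sp}(E)$ in case (A), $\SL(E)$ in case (P), and $\mathrm O(E)$ in cases
(S), (S$'$). By the fundamental theorems, $U\git H$ is the variety $Y$ of the
table, and $I_Y$ is generated by the expected minors, Pfaffians or Pl\"ucker
relations.

\begin{lem}\label{classical}
These representations are deep.
\end{lem}

\begin{proof}
The set $Y^\circ$ is the smooth locus of $Y$. It consists of the matrices of
rank exactly $r$, or of the nonzero vectors in case (P). Its preimage is the set
where the $u_i$ span $E$ and the $v_j$, if present, span $E^*$. The complement of
this preimage has codimension $b-r+1\ge2$ or $m-r+1\ge3$. The codimension of
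$\Sing Y$ in $Y$ is
\begin{equation}\label{codims}
a+b-2r+1,\qquad m-r+1,\qquad 2(m-r)+1,\qquad r(m-r)+1
\end{equation}
for $\GL$, $\mathrm O$, $\mathrm{Sp}$ and $\SL$ respectively. This proves (a).

For the first three groups we apply Theorem \ref{vdb} in the standard
coordinates. Let $\chi$ be a highest weight of $U$ or $\fh$. For $\GL(E)$ we have
$\Sigma=(-b,a)^r$, and the coordinates of $\chi+2\rho$ have absolute value at
most $r<b$. For $\mathrm{SO}(E)$ and $\mathrm{Sp}(E)$ we have
$\Sigma=(-m,m)^{\lfloor r/2\rfloor}$, and the corresponding bounds are $r-1<m$
and $r+2<m$.

In case (P), let $\sQ$ be the universal quotient of rank $r$ on the Grassmannian.
Then $M(E)$ and $M(\fh)$ are the modules of twisted sections of $\sQ$ and of its
bundle of traceless endomorphisms. By Bott's theorem, no twist of the Schur
functor $S_\lambda\sQ$ has intermediate cohomology if
$\lambda_i-\lambda_{i+1}<m-r$ for all $i<r$. This holds for
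$\lambda=(1,0,\ldots,0)$ and $\lambda=(1,0,\ldots,0,-1)$, because $m-r\ge2$, and
$m-r\ge3$ when $r=2$.
\end{proof}

\section{Normal sheaf of a pull-back}\label{normal}

Here we show that every first-order deformation of the cone over $X_f$, of any
degree, comes from a deformation of $f$.

\begin{prop}\label{sections}
Let $Y\subset V$ be a format and let $f$ be admissible. Then $\Tor_i^S(J,R)=0$ for
$i>0$, and
\[
J\otimes_SR\ \cong\ \Hom_R(I_f,R/I_f)\ \cong\
\bigoplus_{t\in\mathbb Z}\HH^0(X_f,\sN(t)).
\]
In particular the natural map $V\otimes R\to\Hom_R(I_f,R/I_f)$ is surjective.
\end{prop}

\begin{proof}
Put $Z=f^{-1}(Y_0)\subset\A^{n+1}$. Near a smooth point of $Y$, the ideal $I_Y$ is
generated by a regular sequence, which stays regular after pull-back, and $J$ is
the free $B$-module dual to $I_Y/I_Y^2$. So, away from $Z$, the higher $\Tor$
modules vanish and the natural map
\[
\theta:J\otimes_SR\to\Hom_R(I_f,R/I_f)
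\]
is an isomorphism.

Let $\mathfrak p\in Z$ be a prime of $R$, and $\mathfrak q$ its image in $V$. By
\eqref{adm},
\begin{equation}\label{ineq}
\dim R_{\mathfrak p}\ \ge\ \pd_{S_{\mathfrak q}}J_{\mathfrak q}+2.
\end{equation}
Suppose that $\mathfrak p$ is minimal in the support of
$\bigoplus_{i>0}\Tor_i^S(J,R)$. Tensoring a minimal free resolution of
$J_{\mathfrak q}$ with $R_{\mathfrak p}$ then contradicts the acyclicity lemma.
So these modules vanish. The same complex now resolves
$(J\otimes R)_{\mathfrak p}$ for every $\mathfrak p\in Z$, and by \eqref{ineq} this
module has depth at least $2$.

The ring $R/I_f$ is Cohen--Macaulay, and $Z$ has codimension at least $2$ in its
spectrum. Hence $\Hom_R(I_f,R/I_f)$ also has depth at least $2$ along $Z$. Both
modules therefore coincide with their sections on the complement of $Z$, and
$\theta$ is an isomorphism. Finally, $\Hom_R(I_f,R/I_f)$ has depth at least $2$ at
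the origin because $\dim X_f\ge1$. This gives the second isomorphism.
\end{proof}

To apply the proposition we must locate the sets $Y_j$.

\begin{lem}\label{atiyah}
Let $U$ be deep. There is an exact sequence
\begin{equation}\label{res}
0\to M(\fh)\to M(U)\to V\otimes B\to J\to0,
\end{equation}
in which the image of $M(U)$ is $T_Y$. The format is essential, and
$Y_3=\emptyset$.
\end{lem}

\begin{proof}
By Luna's slice theorem \cite{Lu}, $\pi$ is a principal $H$-bundle over the smooth
variety $Y^\circ$. By (a), $M(E)$ is the module of sections over $Y^\circ$ of the
vector bundle associated with $E$. The tangent bundle of $U$ is trivial with fibre
$U$, so the Atiyah sequence of $\pi$ reads
\begin{equation}\label{at}
0\to\widetilde{M(\fh)}|_{Y^\circ}\to\widetilde{M(U)}|_{Y^\circ}
\to\mathscr T_{Y^\circ}\to0.
\end{equation}
By (a) and (b), $M(\fh)$ has depth at least $3$ along $Y\setminus Y^\circ$, so its
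first cohomology on $Y^\circ$ vanishes. Since $Y$ is normal, taking sections gives
$0\to M(\fh)\to M(U)\to T_Y\to0$, and \eqref{res} follows. Its first three terms
have projective dimension at most $c$ over $S$. Thus $\pd_SJ\le c+2$.

Every derivation of $B$ is now induced by an invariant vector field on $U$. The
value of this field at $0$ lies in $U^H=0$. So the derivation takes values in the
ideal of $\pi(0)$, and the format is essential.
\end{proof}

\begin{lem}\label{strata}
In cases {\rm(A)} and {\rm(P)} we have $Y_1=\emptyset$. In cases {\rm(M)} and
{\rm(S)} we have $Y_2=\emptyset$. In case {\rm(S$'$)}, the matrices in $Y_2$ have
rank at most $r-2$.
\end{lem}

\begin{proof}
Put $\Delta=\det U^*\otimes\det\fh$. By \eqref{at}, the canonical module of $B$ is
$\omega=M(\Delta)$. Restricting to $Y^\circ$ also gives
$\Hom_B(M(E'),\omega)=M(E'^*\otimes\Delta)$ for every representation $E'$. As
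\eqref{res} is a resolution by maximal Cohen--Macaulay modules, the modules
$\Ext^{c+i}_S(J,S)\cong\Ext_B^i(J,\omega)$, for $i=0,1,2$, are the cohomology of
\begin{equation}\label{dual}
V^*\otimes M(\Delta)\longrightarrow M(U^*\otimes\Delta)
\xrightarrow{\ \mu\ }M(\fh^*\otimes\Delta).
\end{equation}
So $Y_2$ is the support of $\coker\mu$, and $Y_1$ is empty if $\mu$ is surjective
and \eqref{dual} is exact in the middle.

The map $\mu$ is obtained by twisting with $\Delta$ and taking invariants from
$\tilde\mu:\kk[U]\otimes U^*\to\kk[U]\otimes\fh^*$, the transpose of the
infinitesimal action. Since $H$ is reductive, a covariant lies in the image of
$\mu$ as soon as it lies in the image of $\tilde\mu\otimes\Delta$.

\smallskip\noindent\emph{Case} (M).
Here $\fh^*=E\otimes E^*$ and $\Delta=(\det E^*)^{a-b}$, with $a-b>0$. The image of
$\tilde\mu$ is generated by the spaces $u_i\otimes E^*$ and $E\otimes v_j$. View
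$\Delta$ as a quotient of a tensor power of $E^*$. By the first fundamental theorem,
$M(E\otimes E^*\otimes\Delta)$ has generators of three kinds:
\begin{itemize}
\item those whose first factor is some $u_i$;
\item those whose second factor is some $v_j$;
\item products of $\mathrm{id}_E$ with $a-b$ determinants
$v_{j_1}\wedge\cdots\wedge v_{j_r}$.
\end{itemize}
The first two kinds are in the image. So is the third, since by Cramer's rule a
determinant of the $v_j$ multiplies $E^*$ into the submodule generated by the
$v_j$.

\smallskip\noindent\emph{Cases} (S), (S$'$).
Here $\fh^*=\wedge^2E$ and $\Delta=(\det E)^{m+r-1}$, and the image of $\tilde\mu$ is
generated by the spaces $u_i\wedge E$. If the $u_i$ span a space of dimension at
least $r-1$, then $\tilde\mu$ is surjective at that point. So $\mu$ is surjective
over the matrices of rank at least $r-1$. This settles (S$'$) and the case $r=1$.
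If $m-r$ is odd, then $\Delta$ is trivial, and $M(\wedge^2E)$ is generated by the
$u_i\wedge u_j$. Hence $\mu$ is surjective.

\smallskip\noindent\emph{Case} (A).
Here $\fh^*=\Sym^2E$ and $\Delta$ is trivial. The algebra $\bigoplus_t M(\Sym^tE)$ is
the ring of invariants of $m+1$ vectors. By the fundamental theorems it is the
quotient of $B[z_1,\ldots,z_m]$ by Pfaffians of the skew-symmetric matrix bordered
by the $z_i$, and these Pfaffians are linear in $z$. So this algebra is the
symmetric algebra of the $B$-module $L=M(E)$, which is generated by the $u_i$. We
have $d\langle u_i,u_j\rangle=\langle u_i,du_j\rangle-\langle u_j,du_i\rangle$.
Therefore \eqref{dual} is the complex
\[
\wedge^2B^m\longrightarrow L\otimes B^m\longrightarrow\Sym^2L.
\]
For any quotient $L$ of $B^m$, this complex is exact in the middle and its last map
is surjective.

\smallskip\noindent\emph{Case} (P).
Again $\Delta$ is trivial, and $\fh^*=\End(E)/\kk\cdot\mathrm{id}_E$. The module
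$M(\End E)$ is generated by $\mathrm{id}_E$ and the tensors
$u_i\otimes\det(u_{j_1},\ldots,u_{j_{r-1}},-)$. Hence $\mu$ is surjective.

By \eqref{at}, $\ker\mu=\HH^0(Y^\circ,\Omega^1)$, and we must show that this module
is generated by the $dy_i$. Let $K_t$ be its part of degree $t$ for the standard
grading. Contraction with the Euler field gives an exact sequence
\[
0\to\HH^0(\Gr,\Omega^1(t))\to K_t\to\HH^0(\Gr,\OO(t))\to\HH^1(\Gr,\Omega^1(t)).
\]
By Bott's theorem, the first space is zero for $t\le1$ and is an irreducible
$\GL_m$-module for $t\ge2$. In the latter case it contains the nonzero form
$y_1^{t-2}(y_1dy_2-y_2dy_1)$, so it lies in the submodule generated by the $dy_i$.
For $t\ge1$ the exact forms map onto $\HH^0(\OO(t))$. For $t=0$ the last map sends
$1$ to the hyperplane class, so $K_0=0$. For $t<0$ we clearly have $K_t=0$.
\end{proof}

\begin{prop}\label{regadm}
The formats in the table are essential, and every regular $f$ is admissible.
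\end{prop}

\begin{proof}
Combine Lemmas \ref{classical}, \ref{atiyah} and \ref{strata}. Away from the origin,
\eqref{adm} follows from the bounds on codimension in the definition of regularity.
The origin has codimension $c+\dim X_f+1$, and in each row $\dim X_f\ge j+1$
whenever $Y_j\ne\emptyset$.
\end{proof}

\section{Fibres of the map \textit{F}}\label{fibres}

A second presentation of $X_f$ gives a deformation of its cone, by adding arbitrary
constants to the entries. We will induce this deformation from the first
presentation, and compare the two formats in this way. This is why Proposition
\ref{sections} is needed in all degrees.

\subsection{Lifting deformations}

\begin{lem}\label{lift}
Let $f$ be admissible. Give the variables $s_1,\ldots,s_l$ arbitrary integer degrees,
and put $\fu=(s_1,\ldots,s_l)$ and $\Lambda_j=\kk[s]/\fu^{j+1}$. Let
$I_j\subset R\otimes\Lambda_j$ be compatible homogeneous ideals with $\Lambda_j$-flat
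quotients, and with $I_0=I_f$. Then there are compatible graded homomorphisms
$\Phi_j:S\to R\otimes\Lambda_j$, with $\Phi_0=f^*$, such that $\Phi_j(I_Y)$ generates
$I_j$.
\end{lem}

\begin{proof}
Given $\Phi_{j-1}$, choose any graded lift $\Psi$. By Lemma \ref{flat}, the ideal
generated by $\Psi(I_Y)$ is a flat lift of $I_{j-1}$. Such lifts form a torsor under
$\Hom_R(I_f,R/I_f)\otimes\fu^j/\fu^{j+1}$, see \cite[Theorem 6.2]{Ha}. Two homogeneous
lifts differ by an element of degree $0$. Adding
$\eta\in(V\otimes R\otimes\fu^j/\fu^{j+1})_0$ to $\Psi$ changes $\Psi(g)$, for
$g\in I_Y$, by $\sum_i\eta_i\,f^*(\partial g/\partial y_i)$. So it translates the lift
by the image of $\eta$. By Proposition \ref{sections}, we can reach $I_j$ in this way.
\end{proof}

\subsection{Uniqueness of the format and of the matrix}
Arguments like the next one appear in cancellation theorems for singularities,
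cf.\ \cite{HM}.

\begin{lem}\label{fitting}
Let $Y\subset V$ be essential. Put $O=\kk[[y_1,\ldots,y_N]]$ and $I=I_YO$. Let $\tau$ be
a local $\kk$-algebra endomorphism of $O$ such that $\tau(I)$ generates $I$. Then $\tau$
is an automorphism.
\end{lem}

\begin{proof}
Let $\fm$ be the maximal ideal. By Fitting's lemma, $O/\fm^j$ is the direct sum of the
image and the kernel of a high power of $\tau$. These decompositions are compatible as
$j$ varies. In the limit we get $O=O'\oplus O''$, where $O'$ is a closed subalgebra and
$O''$ is the ideal of all $g$ with $\tau^i(g)\to0$. Modulo each $\fm^j$ the two
projections are polynomials in $\tau$, so they preserve every $\tau$-stable ideal.

The map induced by $\tau$ on $I/\fm I$ is surjective, hence bijective. If $g\in I\cap O''$,
then $\tau^i(g)\in\fm I$ for large $i$ by the Artin--Rees lemma, and so $g\in\fm I$.
Therefore $I$ is generated by $I\cap O'$.

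Choose coordinates $z_1,\ldots,z_N$ with $z_1,\ldots,z_q\in O'$ and the others in $O''$.
The subalgebra $\kk[[z_1,\ldots,z_q]]$ of $O'$ maps onto $O/O''$, so it equals $O'$. If
$q<N$, then $\partial/\partial z_N$ preserves $I$ and does not vanish at the origin. But
the formal vector fields tangent to $Y$ are generated by the algebraic ones, by flatness
of completion, and the format is essential. Hence $q=N$, so $\tau$ is bijective on
$\fm/\fm^2$.
\end{proof}

\begin{prop}\label{unique}
Let $f,f'$ be admissible for essential formats $Y\subset V$ and $Y'\subset V'$. Assume
$f(0)=0$, $f'(0)=0$ and $X_f=X_{f'}$. Then there is $\sigma$ as in part \eqref{ii} of the
theorem.
\end{prop}

\begin{proof}
The ideals $I_f$ and $I_{f'}$ are saturated, hence equal. Let $s$ be a second set of
coordinates on $V'$, with the same degrees. Let $\mathcal I\subset R[s]$ be the pull-back
of $I_{Y'}$ by $f'(x)+s$. By Lemma \ref{flat}, its reductions modulo the powers of $\fu$
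satisfy the assumptions of Lemma \ref{lift}.

We obtain a homogeneous $\Phi\in V\otimes\kk[[x,s]]$, with $\Phi(x,0)=f(x)$, such that
$\Phi^*(I_Y)$ and $\mathcal I$ generate the same ideal modulo every power of $\fu$. By
Krull's intersection theorem they generate the same ideal of $\kk[[x,s]]$. Put
\[
\sigma(x,y')=\Phi(x,y'-f'(x)).
\]
Then $\sigma(0,0)=0$ and $\sigma(x,f'(x))=f(x)$, and $\sigma^*(I_Y)$ generates
$I_{Y'}\kk[[x,y']]$.

It remains to see that $\sigma_0=\sigma(0,-)$ is invertible. It pulls $Y$ back to $Y'$ as
a formal scheme. Exchanging the two formats, we get a map $\sigma_0'$ in the opposite
direction which pulls $Y'$ back to $Y$. Both compositions of $\sigma_0$ and $\sigma_0'$
are automorphisms by Lemma \ref{fitting}.
\end{proof}

In the classical cases, let $G$ be $\GL_b\times\GL_a$ or $\GL_m$, acting on $V$ in the
natural way, and let $\fg$ be its Lie algebra. The grading of $V$ induces an action of
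$\Gm$ on $G$ by conjugation. We call a point of $G$ or $\fg$ with values in a graded ring
\emph{homogeneous} if it is equivariant. This means that its entries have the degrees
prescribed by the differences of the $\alpha_i$, or of the $\beta_i$.

\begin{lem}\label{gauge}
In Proposition \ref{unique}, assume that both formats are classical. Then there are a
graded linear isomorphism $\lambda:V'\to V$ with $\lambda(Y')=Y$, and a homogeneous
$g\in G(R)$ with $g(0)=1$, such that
\[
f\equiv g\cdot\lambda(f')\pmod{I_f}.
\]
\end{lem}

\begin{proof}
Let $\lambda$ be the linear part of $\sigma(0,-)$. It takes $Y'$ onto $Y$, since these
varieties are their own tangent cones. Using $\lambda$ we may assume $V'=V$, $Y'=Y$ and
\begin{equation}\label{unip}
\sigma(x,y)=y+(\text{linear terms in }x)+(\text{terms of order}\ge2).
\end{equation}
Let $(C,\fn)$ be the complete local ring of $\A^{n+1}\times Y$ at the origin. Then $\sigma$
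defines an automorphism $\sigma^*$ of $C$, which is unipotent on each $C/\fn^j$. So
$D=\log\sigma^*$ is a continuous derivation of $C$. It has degree $0$ and kills the $x_i$.
As $C$ is flat over $B$, we have $D\in T_Y\otimes_BC$.

By the first fundamental theorem, $M(E)$ is generated by the $u_i$, and in cases (M),
(M$'$) the module $M(E^*)$ is generated by the $v_j$. So $M(U)$ is generated by the vector
fields coming from $\fg$. By Lemma \ref{atiyah}, the same holds for $T_Y$. If
$y\in V\otimes C$ is the tautological point, we can therefore write
\[
D(y)=\xi\cdot y,\qquad \xi\in\fg\otimes C.
\]
The ideal $I_Y$ contains no linear form, so by \eqref{unip} the constant term of $\xi$ acts
trivially on $V$. We may thus take $\xi\in\fg\otimes\fn$. Replacing $\xi$ by its
$\Gm$-invariant part, we may also take it homogeneous.

Let $G_j$ be the kernel of $G(C/\fn^j)\to G(\kk)$. The group $G_j\rtimes\mathbb G_a$, where
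$t\in\mathbb G_a$ acts by $\exp(tD)$, is unipotent and acts on $V\otimes C/\fn^j$. The
element $D-\xi$ of its Lie algebra kills $y$, so $\exp(D-\xi)$ fixes $y$. Write
$\exp(D-\xi)=g_j^{-1}\exp(D)$ with $g_j\in G_j$. The $g_j$ are compatible and homogeneous.
Their limit $g\in G(C)$ satisfies
\[
\sigma(x,y)=\exp(D)(y)=g\cdot y\qquad\text{in }V\otimes C.
\]

Now substitute $y=f'(x)$, which defines a homomorphism $C\to\kk[[x]]/I_f\kk[[x]]$. The
entries of $g$ become homogeneous elements of this ring, so they lift to forms in $R$. The
lifted matrices equal the identity at the origin, and their determinants have degree $0$.
Hence they are invertible over $R$, and the lemma follows.
\end{proof}

\subsection{Proof of the main result}
By Proposition \ref{regadm}, the results above apply to all regular maps.

The tangent space of the Hilbert scheme at $[X_f]$ is $\HH^0(X_f,\sN)$. The differential of
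$F$ at $f$ is the degree $0$ part of $V\otimes R\to\Hom_R(I_f,R/I_f)$, so it is surjective by
Proposition \ref{sections}. Minimal generators of the maximal ideal at $[X_f]$ therefore pull
back to part of a system of coordinates on $\bW$, and so they satisfy no analytic relation.
Hence the Hilbert scheme is smooth at $[X_f]$, and $F$ is smooth at $f$. This proves
\eqref{i}.

Part \eqref{ii} is Proposition \ref{unique}. For \eqref{iii} we apply Lemma \ref{gauge}. The
map $\lambda$ respects the iterated singular loci of $Y'$ and $Y$. The last nonzero one is the
cone over a Segre variety $\p^{b-1}\times\p^{a-1}$, a quadratic Veronese variety $\p^{m-1}$,
or a Grassmannian $\Gr(2,m)$ with $m\ge5$. These varieties are pairwise non-isomorphic, so the
size and the symmetry agree. Then $r$ agrees as well, by dimension.

The automorphisms of these varieties come from $G$, apart from the exchange of factors when
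$a=b$; see \cite{Ch} for the Grassmannian. So, up to transposition, $\lambda$ is given by an
element of $G$. Its matrices are unique up to scalars, so they are homogeneous because
$\lambda$ is graded. This proves \eqref{iii}. \qed

\medskip

Suppose now that all $w_i$ are positive, and let $h_J(z)$ be the Hilbert series of $J$. By
Proposition \ref{sections}, a graded free resolution of $J$ over $S$ pulls back to a resolution
of the module of twisted sections of $\sN$. Hence
\begin{equation}\label{series}
\dim\sH=\text{coefficient of $z^0$ in }\
\frac{\prod_{i=1}^N(1-z^{w_i})}{(1-z)^{n+1}}\;h_J(z).
\end{equation}
When the grading comes from one of $U$, the series $h_J$ is computed by \eqref{res} and the
Molien--Weyl formula.

\begin{proof}[Proof of the Corollary]
A general $f$ is regular by Lemma \ref{exist} and \eqref{codims}. In Lemma \ref{gauge} the element
$g$ is constant, so $g=1$. The congruence is an equality, because $I_f$ is generated in degrees at
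least $2d$. This describes the fibres of $F$.

Take the minimal free resolution $P_\bullet$ of $J$ for the standard grading of $S$. The format is
essential, so $P_0=V\otimes S(1)$, and the kernel of $P_0\to J$ starts in degree $0$. In that degree
it consists of the linear vector fields tangent to $Y$. These form the image $\bar\fg$ of $\fg$ in
$\End(V)$, since $\fg$ generates $T_Y$. All other generators of $P_1$, and all generators of $P_i$
for $i\ge2$, have positive degree. Pulling back by $f$ and taking degree $0$ gives
\[
0\to\bar\fg\to V\otimes R_d\to\HH^0(X_f,\sN)\to0.
\]
The dimension of $\bar\fg$ is $a^2+b^2-1$ or $m^2$, and the formula follows.
\end{proof}

\begin{eg}\label{sharp}
The conclusions can fail just below the bounds of the table. The rational normal quartic curve is
cut out by the minors of order $2$ of a $2\times4$ matrix of linear forms, and also by those of a
symmetric $3\times3$ matrix of linear forms. In both cases $Z_f$ is empty. So \eqref{ii} and
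\eqref{iii} do not extend to curves in rows (M) and (S).

In row (S$'$), take $m=4$, $r=2$, $n=5$ and general linear forms. Then $X_f$ is a smooth Enriques
surface of degree $10$, and again $Z_f$ is empty. These surfaces depend on at most $60-16=44$
parameters. On the other hand, Enriques surfaces have $10$ moduli, and the embedding deforms with the
surface because $\HH^2(\OO_{X_f})=\HH^1(\OO_{X_f}(1))=0$. So the Hilbert scheme has dimension
$10+35=45$ at $[X_f]$. Thus \eqref{i} does not extend to surfaces in rows (S$'$) and (Q).
\end{eg}

\end{document}
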